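# Likelihood estimation for max-stable processes based on block maxima extracted from a time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Max-stable models for multivariate and spatial extremes are commonly fitted by maximizing a full or composite likelihood of componentwise block maxima. The customary justification takes the maxima to be an exact sample from the model. We prove consistency and asymptotic normality when the maxima, over disjoint or sliding blocks, come from a strongly mixing time series that is only attracted to the model.

If the margins are estimated by ranks, their continuity is all that is required of them, and the number of sites in a composite likelihood may grow at any rate. For finitely many sites, we also treat joint estimation with extreme-value margins, as well as the likelihood that uses the occurrence times of the maxima. The latter can be inconsistent under serial dependence, but is valid once nearby times are grouped. The results cover the Brown–Resnick, extremal-$t$ and logistic models.

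## 1. Introduction

Joint extremes of several variables, or of one variable at many sites, are often analysed through componentwise maxima over blocks of time. The possible limits of such maxima are max-stable, so one fits a parametric max-stable model. Three likelihoods are in use: the *full likelihood* (Tawn, 1988), the *composite likelihood* built from pairs or small groups of sites (Padoan, Ribatet and Sisson, 2010), and the *occurrence-time likelihood*, which also records which maxima happened together (Stephenson and Tawn, 2005).

A theory for these methods has to allow for three features of the data. Maxima over finite blocks are not max-stable. The underlying observations are serially dependent. Finally, the margins are unknown, and in spatial applications there may be more margins than blocks.

In one dimension, the first two features are now well understood. Bücher and Segers (2018a) proved asymptotic normality of the Fréchet maximum likelihood estimator based on block maxima of a time series, and Bücher and Segers (2018b) extended this to sliding blocks. The generalized extreme-value (GEV) family is treated by Dombry and Ferreira (2019) for independent data and by Carl, Padoan and Rizzelli (2025) for time series.

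Less is known in higher dimensions. The limit theorems of Padoan, Ribatet and Sisson (2010), Davis, Klüppelberg and Steinkohl (2013) and Dombry, Engelke and Oesting (2017) concern exactly max-stable data; see also Bienvenüe and Robert (2017) for likelihood methods for independent vectors. For maxima of independent vectors, Wadsworth (2015) studies the bias of the occurrence-time likelihood, and Padoan and Rizzelli (2022) prove posterior consistency. For time series in fixed dimension, there are limit theorems for the empirical copula of block maxima (Bücher and Segers, 2014; Zou, Volgushev and Bücher, 2021) and for averages of deterministically normalized maxima (Bücher and Staud, 2026). These do not cover an unbounded score evaluated at estimated margins. Bücher and Zhou (2021) identify block maxima theory for multivariate models and for processes as an open problem. For likelihood estimators it has, to our knowledge, remained open.

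This paper supplies the theory for all three likelihoods. The main result, Theorem 3.3, concerns rank-based full and composite likelihoods. The estimator has the asymptotic covariance it would have if the observations were independent and exactly max-stable, and its bias is controlled by the distance between the copula of the maxima and its limit. No moment condition, marginal domain of attraction or bound on the number of sites is needed. Theorem 4.2 treats GEV margins, where the full likelihood of disjoint block maxima attains the inverse Fisher information. Theorem 4.3 treats occurrence times.

The strategy is that of Bücher and Segers (2018a). Block maxima are viewed as a triangular array, monotonicity reduces the estimator to a few sample averages, and serial dependence is removed by clipping the ends of the blocks. Their monotone function is the profile score, which has no counterpart here. We use instead the monotonicity of the marginal empirical distribution functions, and obtain a linearization of rank statistics that needs only a variance bound. Its error is bounded in expectation and can therefore be averaged over any number of sites.

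Section 2 deals with general triangular arrays, Section 3 with time series, and Section 4 with finitely many sites. Examples follow in Section 5. Proofs are in Appendix A and auxiliary results in Appendix B.

## 2. Triangular arrays of random fields

### 2.1. The likelihood

Let $S$ be a set of sites and $G(y)=\exp(-e^{-y})$. The model consists of laws $P_\theta$ of max-stable processes $Y=(Y(j))_{j\in S}$ with margins $G$. The parameter set $\Theta$ is a compact convex subset of a Euclidean space, and the true value $\theta_0$ is an interior point. Write $P=P_{\theta_0}$. Constants $c$ and $C$ may change from line to line.

Fix $q\ge2$ and a set $\mathcal T$ of $q$-tuples of sites. For $s\in\mathcal T$, let $\exp(-V_{s,\theta})$ be the distribution function of the vector $Y_s$. For nonempty $\tau\subset\{1,\dots,q\}$, put $W_\tau=-\partial_\tau V_{s,\theta}$, where $\partial_\tau$ differentiates once in each $y_j$, $j\in\tau$. The density of $Y_s$ is
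$$
p_{s,\theta}(y)=\sum_\pi p_{s,\theta}(y,\pi),\qquad p_{s,\theta}(y,\pi)=e^{-V_{s,\theta}(y)}\prod_{\tau\in\pi}W_\tau(y), \tag{2.1}
$$
where $\pi$ runs over the partitions of $\{1,\dots,q\}$. Put $\ell_s(\theta,y)=\log p_{s,\theta}(y)$. A dot denotes differentiation in the parameter.

Define
$$
b(y)=y+e^{-y}=-\log G'(y),\qquad B(y_1,\dots,y_q)=1+\max_j b(y_j)\ge2 .
$$
Each moment of $B$ is bounded uniformly over all laws with margins $G$. Call a family of functions $f_s(\theta,y)$ *tame* if they are infinitely differentiable on a neighbourhood of $\Theta\times\mathbb R^q$ and each partial derivative, including that of order zero, is bounded by a power of $B(y)$, uniformly in $s$ and $\theta$.

**Condition 2.1 (Smoothness).** For each $\tau$, the functions $W_\tau$ exist and are positive, and the family $\log W_\tau$ is tame.

**Lemma 2.2.** *Under Condition 2.1, the families $\ell_s$ and $\log p_{s,\theta}(\cdot,\pi)$ are tame. At $\theta_0$ we have $-P\ddot\ell_s=P\dot\ell_s\dot\ell_s^T$, and $P(\psi\dot\ell_s)=0$ for every bounded function $\psi$ of a single coordinate.*

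A *design* is a finitely supported probability measure $w_n$ on $\mathcal T$. The pairwise likelihood has $q=2$. The full likelihood has a single tuple containing all sites.

**Condition 2.3 (Identifiability).** There is $c>0$ such that, for all $n$ and $\theta$,
$$
\sum_s w_n(s)\,P\{\ell_s(\theta_0,\cdot)-\ell_s(\theta,\cdot)\}\ge c\,|\theta-\theta_0|^2 .
$$

Put $I_n=\sum_sw_n(s)P\dot\ell_s\dot\ell_s^T$, evaluated at $\theta_0$. For a fixed design, Condition 2.3 says that $\theta_0$ is identifiable and that this matrix is nonsingular.

### 2.2. Averages of ranks

For each $n$, let $Y_{n,1},\dots,Y_{n,N}$ be random fields on $S$ with a common law $P_n$ whose margins are $G$. Let $\mathbb P_n$ be their empirical measure. Ties are allowed. Dependence enters only through the next condition, in which $k=k_n\to\infty$ is an effective sample size.

**Condition 2.4 (Variance bound).** There are $p\in[2,\infty)$ and $K<\infty$ such that, for all $n$ and all $f\in L^p(P_n)$,
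$$
\operatorname{var}(\mathbb P_nf)\le K^2k^{-1}(P_n|f|^p)^{2/p}.
$$

Let $\hat G_j$ be the empirical distribution function at site $j$. The pseudo-observations
$$
\hat Y_{n,i}(j)=G^{-1}\left(\frac{\max\{1,\,k\hat G_j(Y_{n,i}(j))\}}{k+1}\right)
$$
depend only on ranks. For a function $f$ on $\mathbb R^q$ and a law $Q$ with margins $G$, put
$$
f^Q(y)=f(y)+\sum_{j=1}^q\int\partial_jf(z)\,\frac{\mathbf 1(y_j\le z_j)-G(z_j)}{G'(z_j)}\,Q(dz). \tag{2.2}
$$
This is the usual correction for ranks (Chernoff and Savage, 1958; Genest, Ghoudi and Rivest, 1995; for a fixed mixing sequence, Chen and Fan, 2006). Write $P_{n,s}$ and $P_s$ for the laws at the tuple $s$.

**Proposition 2.5 (Linearization).** *Assume Condition 2.4. For every tame family there is $C$ such that, for all $n$, $s$, $\theta$ and $f=f_s(\theta,\cdot)$,*
$$
\mathbb E\left|\frac1N\sum_{i=1}^Nf(\hat Y_{n,i,s})-\frac1N\sum_{i=1}^Nf^{P_{n,s}}(Y_{n,i,s})\right|\le C\,k^{-1/2-1/(21p)} .
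$$

### 2.3. Consistency and asymptotic expansion

Let $\hat\theta_n$ and $\theta_n$ be maximizers over $\Theta$ of, respectively,
$$
\hat L_n(\theta)=\sum_sw_n(s)\frac1N\sum_{i=1}^N\ell_s(\theta,\hat Y_{n,i,s}),\qquad L_n(\theta)=\sum_sw_n(s)P_n\ell_s(\theta,\cdot).
$$

**Condition 2.6 (Convergence).** The distribution functions of $P_{n,s}$ and $P_s$ differ by $o(1)$, uniformly in their argument and in $s\in\mathcal T$.

**Theorem 2.7.** *Under Conditions 2.1, 2.3, 2.4 and 2.6, $\hat\theta_n\to\theta_0$ in probability,*
$$
\theta_n-\theta_0=\{I_n+o(1)\}^{-1}\sum_sw_n(s)P_n\dot\ell_s(\theta_0,\cdot)\to0, \tag{2.3}
$$
*and*
$$
\sqrt k(\hat\theta_n-\theta_n)=I_n^{-1}\sqrt k(\mathbb P_n-P_n)\varphi_n+o_p(1),\qquad \varphi_n(Y)=\sum_sw_n(s)\,\dot\ell_s(\theta_0,\cdot)^{P_s}(Y_s). \tag{2.4}
$$

## 3. Block maxima of a stationary series of random fields

Let $(\xi_t)_{t\in\mathbb Z}$ be a strictly stationary series of random fields on $S$, observed at times $1,\dots,n$ at the sites used by $w_n$. Take block sizes $r=r_n\to\infty$ with $k=\lfloor n/r\rfloor\to\infty$. We use either the $N=k$ disjoint blocks or the $N=n-r+1$ sliding blocks of length $r$.

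Let $M_{r,i}(j)$ be the maximum at site $j$ over block $i$, and let $F_{r,j}$ be its distribution function. Put
$$
Y_{n,i}(j)=G^{-1}\{F_{r,j}(M_{r,i}(j))\}.
$$
For continuous margins, these variables almost surely have the same ranks as the maxima, so $\hat\theta_n$ can be computed from the data.

**Condition 3.1 (Domain of attraction).** Every $\xi_t(j)$ has a continuous distribution function, and
$$
\Delta_n=\sup_{s,s'\in\mathcal T}\ \sup_{y,y'}\big|(P_n-P)(Y_s\le y,\ Y_{s'}\le y')\big|\to0 .
$$

For finite $S$, it suffices that the copula of the block maxima converges to that of $P$. Let $\alpha(\cdot)$ be the strong mixing coefficients of $(\xi_t)$. The next condition is the one used by Bücher and Segers (2018a). It does not require the coefficients to be summable.

**Condition 3.2 (Mixing).** We have $\alpha(l)\to0$ as $l\to\infty$, and $k^{1+\omega}\alpha(r)\to0$ for some $\omega>0$.

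From now on, $p=2+2/\omega$. For independent $Y_0,Y_1,Y_2$ with law $P$ and for $0<a<1$, put
$$
Y_i^{(a)}=\{Y_0+\log(1-a)\}\vee\{Y_i+\log a\},\qquad i=1,2.
$$
For a vector-valued function $\varphi$, define
$$
\Sigma(\varphi)=\begin{cases}\operatorname{cov}\{\varphi(Y_0)\}&\text{for disjoint blocks},\\[1mm] 2\displaystyle\int_0^1\operatorname{cov}\{\varphi(Y_1^{(a)}),\varphi(Y_2^{(a)})\}\,da&\text{for sliding blocks}.\end{cases}
$$
Two sequences of laws are said to *merge* if their bounded Lipschitz distance tends to zero.

**Theorem 3.3.** *Assume Conditions 2.1, 2.3, 3.1 and 3.2. For either kind of blocks, $\hat\theta_n$ is consistent and the law of $\sqrt k(\hat\theta_n-\theta_n)$ merges with*
$$
\mathcal N\big(0,\ I_n^{-1}\Sigma(\varphi_n)I_n^{-1}\big).
$$
*Moreover, for large $n$,*
$$
|\theta_n-\theta_0|\le C\Delta_n\log^c(1/\Delta_n). \tag{3.1}
$$
*In particular, $\theta_n$ may be replaced by $\theta_0$ if $\sqrt k\,\Delta_n^{1-\varepsilon}\to0$ for some $\varepsilon>0$.*

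The covariance depends on the time series only through $\theta_0$. The sliding version of $\Sigma$ is known to be at most the disjoint one (Zou, Volgushev and Bücher, 2021; Bücher and Staud, 2026).

**Remark 3.4 (Many sites).** The support of $w_n$ may grow arbitrarily fast, although $q$ is fixed. If the sites spread over an expanding region, $\Sigma(\varphi_n)$ may tend to zero. The theorem then gives $\hat\theta_n-\theta_n=o_p(k^{-1/2})$ but does not identify the faster rate.

## 4. Block maxima at finitely many sites

Let $S=\{1,\dots,d\}$, and let $w$ be a fixed design that uses every site.

### 4.1. Extreme-value margins

Put $Q_\gamma(y)=\int_0^ye^{\gamma v}dv$, so that $\mu+\sigma Q_\gamma(Y(j))$ is GEV distributed. The parameter is now $\vartheta=(\theta,(\gamma_j,\mu_j,\sigma_j)_{j\le d})$. The log-likelihood of $x\in\mathbb R^d$ is
$$
\sum_sw(s)\Big\{\ell_s(\theta,T_s)-\sum_{j\in s}(\log\sigma_j+\gamma_jT_j)\Big\},\qquad x_j=\mu_j+\sigma_jQ_{\gamma_j}(T_j), \tag{4.1}
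$$
and is $-\infty$ if some $T_j$ does not exist. By equivariance, we may state the result for affinely normalized maxima. The target $\vartheta_0$ then consists of $\theta_0$ and the triples $(\gamma_{0j},0,1)$.

**Condition 4.1 (Margins).** We have $\log n=O(\log k)$. There are $\kappa\in(0,1/p)$, shapes $\gamma_{0j}>-\kappa$ and constants $\mu_{r,j}$, $\sigma_{r,j}>0$ such that the functions $\varepsilon_{n,j}$ defined by
$$
\frac{F_{r,j}^{\leftarrow}(G(y))-\mu_{r,j}}{\sigma_{r,j}}=Q_{\gamma_{0j}}(y)+e^{\gamma_{0j}y}\varepsilon_{n,j}(y)
$$
satisfy $\sqrt k\,\varepsilon_{n,j}\to\beta_j$ pointwise, and
$$
\sqrt k\,|\varepsilon_{n,j}(y)|\le C\,b(y)^ce^{\kappa y^+},\qquad -\log(2\log n)\le y\le2\log k .
$$

For independent observations, $\omega$ is arbitrary, so all shapes above $-1/2$ are allowed. The requirements on $\varepsilon_{n,j}$ then follow from the usual second-order condition on $(-1/\log F_{1,j})^\leftarrow$, with index $\rho\le0$ and rate function $A$ such that $\sqrt kA(r)$ converges. Indeed, for suitable normalizing constants, Theorem 2.3.6 of de Haan and Ferreira (2006) gives
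$$
|\varepsilon_{n,j}(y)|\le C|A(r)|(e^{-\gamma_{0j}y}+e^{\rho y+\kappa|y|})
$$
whenever $r$ and $re^y$ are large.

Let $m(y,z;\vartheta)$ be (4.1) at $x_j=Q_{\gamma_{0j}}(y_j)+e^{\gamma_{0j}y_j}z_j$, and put $\dot m_0(y)=\dot m(y,0;\vartheta_0)$. Let $\dot m_{0,s}$ be the score of the term in braces in (4.1), and put $J=\sum_sw(s)P\dot m_{0,s}\dot m_{0,s}^T$.

**Theorem 4.2.** *Assume the conditions of Theorem 3.3 and Condition 4.1, and suppose that $\sqrt kP_n\dot m_0\to\beta_0$. Then $J$ is positive definite. For some $\delta\in(0,1/2)$, with probability tending to one, the log-likelihood of the normalized maxima is strictly concave on the ball $|\vartheta-\vartheta_0|\le k^{-\delta}$ and has an interior maximizer $\hat\vartheta_n$ there. Moreover,*
$$
\sqrt k(\hat\vartheta_n-\vartheta_0)\rightsquigarrow\mathcal N\big(J^{-1}\beta,\ J^{-1}\Sigma(\dot m_0)J^{-1}\big),
$$
*where*
$$
\beta=\beta_0+\sum_jP\{\beta_j(Y(j))\,\partial_{z_j}\dot m(Y,0;\vartheta_0)\}.
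$$
*For the full likelihood and disjoint blocks, the covariance is the inverse Fisher information $J^{-1}$.*

By Lemma B.3, the assumption on $P_n\dot m_0$ holds with $\beta_0=0$ if $\sqrt k\Delta_n^{1-\kappa-\varepsilon}\to0$ for some $\varepsilon>0$. As in Dombry and Ferreira (2019), the theorem concerns a local maximizer.

### 4.2. Occurrence times

Let $q=d$, with a single tuple. The vector $Y$ is the componentwise maximum of the points of a Poisson process. Let $\Pi$ be the partition that groups sites whose maxima come from the same point. Then $(Y,\Pi)$ has the density $p_{s,\theta}(y,\pi)$ in (2.1) (Stephenson and Tawn, 2005; Dombry and Éyi-Minko, 2013). Observing $\Pi$ thus removes the sum over partitions.

In a time series, one event may produce maxima at different times. We therefore cut each disjoint block into $h=h_n$ sub-blocks of length $\lfloor r/h\rfloor$, adding the remainder to the last. Let $\Pi_{n,i}$ group the sites whose maxima are first attained in the same sub-block. We require that, for some positive integers $g=g_n$,
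$$
h\to\infty,\qquad hg/r\to0,\qquad (r/g)\,\alpha(g)\to0. \tag{4.2}
$$
Such $g$ exist whenever $h$ grows slowly enough.

**Theorem 4.3.** *Assume (4.2). For disjoint blocks, Theorem 3.3, with (2.3) in place of the assertions on the bias, and Theorem 4.2 remain true when $Y_{n,i}$, $Y$ and $\ell_s$ are replaced by $(Y_{n,i},\Pi_{n,i})$, $(Y,\Pi)$ and $\log p_{s,\theta}(y,\pi)$.*

The bound (3.1) is not claimed here, since the partition contributes a bias of its own (Wadsworth, 2015).

## 5. Examples

### 5.1. Verification of the conditions on the model

**Proposition 5.1.** *Condition 2.1 holds in the following models.*

1. *The logistic model, $V(y)=(\sum_je^{-y_j/\theta})^\theta$, with $\Theta\subset(0,1)$.*
2. *The Brown–Resnick model with variogram $\Gamma$ and matrices $R=\{(\Gamma_{1j}+\Gamma_{1l}-\Gamma_{jl})/2\}_{2\le j,l\le q}$.*
3. *The extremal-$t$ model with correlation matrices $R$ and smooth degrees of freedom $\nu(\theta)>0$.*

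*In cases 2 and 3 it is assumed that, uniformly in $s$ and $\theta$, the eigenvalues of $R$ are bounded away from zero and $R$ and each of its $\theta$-derivatives are bounded.*

Consider, for instance, Euclidean sites and $\Gamma(j,j')=e^{\theta_1}|j-j'|^{\theta_2}$ with $0<\theta_2<2$. The proposition applies if all distances within tuples lie in a compact subset of $(0,\infty)$. The event $\{Y(j_1)\le0,Y(j_2)\le0\}$ has probability $\exp\{-2\Phi(\sqrt\Gamma/2)\}$, and $\log\Gamma$ is linear in $\theta$. By Pinsker's inequality, Condition 2.3 therefore holds if the variance of $\log|j_1-j_2|$ under $w_n$ stays away from zero.

### 5.2. A moving maximum of random fields

Let $\eta_t(j)=E_t+X_t(j)-\operatorname{var}\{X_t(j)\}/2$. Here the $E_t$ are standard exponential, the $X_t$ are copies of a centred Gaussian field with bounded variance, and all are independent. Put $\xi_t=\max_{0\le i\le i_0}(\eta_{t-i}+c_i)$, where $\max_ic_i=0$. Condition 3.2 is trivial.

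Fix any $2q$ sites and let $V$ be their Brown–Resnick exponent function. The variable $Z=\max_j\exp\{\eta_t(j)-E_t-y_j\}$ satisfies $\mathbb EZ=V(y)$ and $\mathbb EZ^2\le CV(y)^2$. Hence
$$
\Pr(\eta_t\not\le y)=\mathbb E\min(1,Z)=V(y)+O\{V(y)^2\}.
$$
The distribution function of a block maximum lies between the $(r+i_0)$th and the $r$th power of that of $\eta_t$. After subtraction of $\log r$, it is thus within $O(1/r)$ of $e^{-V}$, uniformly in the sites. It follows that $\Delta_n=O(1/r)$.

For $r\asymp n^{1/3+\varepsilon}$ with $0<\varepsilon<2/3$, and designs as in Section 5.1, Theorem 3.3 applies with centring at $\theta_0$. This holds for any number of sites and after arbitrary strictly increasing transformations of the margins.

### 5.3. Exact occurrence times can be inconsistent

Let $\eta_t$ be independent bivariate logistic vectors with parameter $\theta_0$, and put $\xi_t=(\eta_t(1),\eta_{t-1}(2))$. Conditions 3.1 and 3.2 hold, but the two maxima occur simultaneously only with probability $O(1/r)$. If sites are grouped by exact times, the uniform convergence argument in the proof of Theorem 2.7 shows that the criterion converges to
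$$
P\log p_{s,\theta}(\cdot,\{\{1\},\{2\}\})=P\{-V+2\log V+\log(v_1v_2)\},\qquad v_j=\frac{e^{-y_j/\theta}}{e^{-y_1/\theta}+e^{-y_2/\theta}} .
$$
Put $D=-\sum_jv_j\log v_j$. The $\theta$-derivative of the integrand is
$$
(2-V)D-\{\log(v_1v_2)+2D\}/\theta .
$$
A change of variables shows that, at $\theta_0$, the variable $v_1$ is uniform and independent of $V$, whose density is $(1-\theta_0+\theta_0x)e^{-x}$. The derivative of the limit criterion at $\theta_0$ is therefore $(1-\theta_0)/2+1/\theta_0>0$, and the estimator is inconsistent. The grouped version is consistent by Theorem 4.3.

## Appendix A: Proofs

### A.1. Proofs for Section 2

*Proof of Lemma 2.2.* Max-stability gives $V(y+a\mathbf 1)=e^{-a}V(y)$, so $V=\sum_jW_{\{j\}}$. Also $0<W_{\{j\}}\le V\le\sum_le^{-y_l}\le2qB$. Every derivative of $W_{\{j\}}$ equals $W_{\{j\}}$ times a polynomial in derivatives of its logarithm. Hence $V$ is tame, and so is $\log p_{s,\theta}(\cdot,\pi)$. The map $x\mapsto\log\sum_ie^{x_i}$ grows linearly and has bounded derivatives of every positive order, so $\ell_s$ is tame too.

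Each $\theta$-derivative of $p_{s,\theta}$ has $L^1$ norm at most $P_\theta B^c\le C$. By Fubini's theorem, $\int\psi\,p_{s,\theta}$ may thus be differentiated under the integral sign. This integral does not depend on $\theta$, which gives both identities. ∎

*Proof of Proposition 2.5.* Write $\lesssim$ for an inequality up to a factor $C(\log k)^c$. We work on the scale $u_j=G(y_j)$, put $\bar u=\min(u,1-u)$ and define $\tilde f(u)=f(y)$. Then
$$
1/G'(y_j)\le2/\bar u_j,\qquad b(y_j)\le\log(2/\bar u_j).
$$
Let $\mathbb D=\mathbb P_n-P_n$ and $D_j(u)=\mathbb D(u_j\le u)$. A pseudo-observation has coordinates $\hat u_j=u_j+e_j(u_j)\in[1/(k+1),k/(k+1)]$, where $|e_j-D_j|\le1/k$.

*Step 1: a maximal inequality.* This step uses a classical device; see Rio (2017, Chapter 7). For disjoint sets $A_l$, apply Condition 2.4 to $\chi\sum_l\pm\mathbf 1_{A_l}$ and average over independent signs. This gives
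$$
\sum_l\mathbb E\{\mathbb D(\chi\mathbf 1_{A_l})\}^2\le K^2k^{-1}\|\chi\mathbf 1_{\cup A_l}\|_p^2. \tag{A.1}
$$
Let $M=\lceil\log_2k\rceil$. Consider right-closed dyadic intervals $I$ in coordinate $j$, with left and right halves $I^-$ and $I^+$. Then
$$
D_j(u)=\sum_{l=0}^{M-1}\ \sum_{|I|=2^{-l}}\mathbb D(I^-)\mathbf 1(u\in I^+)+R(u). \tag{A.2}
$$
By monotonicity, $|R(u)|\le|\mathbb D(I)|+2^{-M}$, where $I$ is the interval of length $2^{-M}$ containing $u$.

For $u\le x$ with $x\ge1/k$, all intervals that contribute lie in $(0,2x]$. At each level, bound the maximum by the root of the sum of squares and apply (A.1). The upper end of the unit interval is treated in the same way. We obtain
$$
\Big\|\sup_{\bar u\le x}|e_j(u)|\Big\|_2\lesssim k^{-1/2}x^{1/p},\qquad 1/k\le x\le1/2. \tag{A.3}
$$

*Step 2: the bilinear term.* For every bounded deterministic function $\chi$,
$$
\mathbb E|\mathbb D(\chi D_j)|\lesssim\|\chi\|_\infty/k. \tag{A.4}
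$$
Indeed, level $l$ of (A.2) contributes $\sum_I\mathbb D(I^-)\mathbb D(\chi\mathbf 1_{I^+})$. By Cauchy–Schwarz and (A.1), its $L^1$ norm is at most $K^2\|\chi\|_\infty/k$. The remainder contributes at most $\|\chi\|_\infty\sum_{|I|=2^{-M}}(|\mathbb D(I)|+2^{1-M})^2$, whose expectation is $O(\|\chi\|_\infty/k)$.

*Step 3: the centre of the cube.* Let $\delta=k^{-1/5}$. Let $A_0$, $A_1$ and $A_2$ be the sets on which $\min_j\bar u_j$ is at least $\delta$, in $[1/k,\delta)$, and below $1/k$, respectively. On $A_0$,
$$
\Big|\tilde f(\hat u)-\tilde f(u)-\sum_j\partial_j\tilde f(u)e_j\Big|\lesssim\delta^{-2}\max_je_j^2 .
$$
This follows from Taylor's formula if $\max_j|e_j|\le\delta/2$. Otherwise it follows from $|\tilde f|\lesssim1$ at both points and $|\partial_j\tilde f(u)|\lesssim1/\delta$. Now apply (A.3), and (A.4) with $\chi=\mathbf 1_{A_0}\partial_j\tilde f$:
$$
\mathbb E\Big|\mathbb P_n[\mathbf 1_{A_0}\{\tilde f(\hat u)-\tilde f(u)\}]-\sum_jP_n(\mathbf 1_{A_0}\partial_j\tilde f\,D_j)\Big|\lesssim k^{-3/5}.
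$$

*Step 4: the boundary.* On $A_1$ we have $|\tilde f(\hat u)-\tilde f(u)|\lesssim\sum_j\min(1,|e_j|/\bar u_j)$. For each $j$, split $A_1$ into the $O(\log k)$ sets $H=A_1\cap\{x/2<\bar u_j\le x\}$ with $x$ dyadic. Then $P_n(H)\le C\min(x,\delta)$ and
$$
\mathbb P_n\{\mathbf 1_H\min(1,|e_j|/\bar u_j)\}\le|\mathbb D(H)|+\frac{2P_n(H)}{x}\sup_{\bar u\le x}|e_j(u)| .
$$
By Condition 2.4 and (A.3), the expectation is $\lesssim k^{-1/2}\delta^{1/p}$.

Since $P_n(A_2)\le2q/k$, Hölder's inequality shows that the contribution of $A_2$ is $\lesssim k^{-3/4}$ in $L^1$. Finally,
$$
\mathbb E|P_n(\mathbf 1_{A_0^c}\partial_j\tilde f\,D_j)|\le Ck^{-1/2}P_n(\mathbf 1_{A_0^c}B^c\bar u_j^{1/p-1})\le Ck^{-1/2}\delta^{1/(4p)},
$$
by Hölder's inequality with reciprocal exponents $1/(4p)$, $1/(4p)$ and $1-1/(2p)$.

As $\mathbb P_nf^{P_{n,s}}=\mathbb P_nf+\sum_jP_n(\partial_j\tilde f\,D_j)$, the total error is $\lesssim k^{-1/2-1/(20p)}$. ∎

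*Proof of Theorem 2.7.* Let $L_n^0$ be $L_n$ with $P$ in place of $P_n$. By Condition 2.6 and Lemma B.2, the difference $L_n-L_n^0$ and its first two derivatives tend to zero uniformly on $\Theta$. Condition 2.3 now yields $\theta_n\to\theta_0$. It also bounds the eigenvalues of $I_n=-\ddot L_n^0(\theta_0)$ away from zero. Third derivatives are uniformly bounded, so expanding $\dot L_n(\theta_n)=0$ gives (2.3).

The correction in (2.2) has mean zero. Hence Proposition 2.5, Condition 2.4 and Lemma B.2 imply that $\hat L_n(\theta)-L_n(\theta)\to0$ in $L^1$ for each $\theta$, and likewise for the derivatives.

The derivatives of $\hat L_n$ up to order three are bounded on $\Theta$ by a multiple of the average, over $s$ and $i$, of $\sum_{j\in s}b(\hat Y_{n,i}(j))^c$. This average is bounded in $L^1$, again by Proposition 2.5. So the convergence of $\hat L_n-L_n$ and of its first two derivatives is uniform in probability. Consistency follows, and so does
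$$
\hat\theta_n-\theta_n=\{I_n+o_p(1)\}^{-1}\nabla\hat L_n(\theta_n).
$$

Average Proposition 2.5 over $w_n$ and use $\dot L_n(\theta_n)=0$ to get
$$
\nabla\hat L_n(\theta_n)=(\mathbb P_n-P_n)\sum_sw_n(s)\dot\ell_s(\theta_n,\cdot)^{P_{n,s}}+o_p(k^{-1/2}).
$$
Given any tuples $s_n$, there is a subsequence along which $\dot\ell_{s_n}(\theta_n,\cdot)$ and $\dot\ell_{s_n}(\theta_0,\cdot)$ have a common limit, as do $P_{n,s_n}$ and $P_{s_n}$. By Lemma B.2 and Minkowski's inequality, the sum in the last display is therefore within $o(1)$ of $\varphi_n$ in $L^p(P_n)$. Condition 2.4 gives (2.4). ∎

### A.2. Proofs for Section 3

We use two standard inequalities (Dehling and Philipp, 2002, Section 3). Suppose that $X_1,\dots,X_v$ depend on successive stretches of the series that are at least $l$ apart. Then
$$
|\operatorname{cov}(X_1,X_2)|\le10\|X_1\|_p\|X_2\|_p\,\alpha(l)^{1-2/p}. \tag{A.5}
$$
For complex variables of modulus at most one,
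$$
\Big|\mathbb E\prod_iX_i-\prod_i\mathbb EX_i\Big|\le16v\,\alpha(l). \tag{A.6}
$$

Let $g=o(r)$ satisfy $(r/g)\alpha(g)\to0$. One choice is $g=\max\{l,\lceil r\sqrt{\alpha(l)}\rceil\}$ with $l=\lceil\sqrt r\rceil$. The next lemma is a form of the clipping argument in Leadbetter (1983) and Bücher and Segers (2018a).

**Lemma A.1 (Clipping).** *For measurable sets $A_n$, let $E(I)$ be the event that $\xi_t\in A_n$ for all $t\in I$. Suppose that $\Pr\{E((0,r])\}$ is bounded away from zero. Then $\Pr\{E((0,g])^c\}=O(g/r)$, and*
$$
\Pr\{E((0,ar])\}-\Pr\{E((0,r])\}^a\to0,\qquad0<a\le1 .
$$
*Any fixed number of such events on disjoint intervals, possibly with different sets $A_n$, are asymptotically independent.*

*Proof.* The interval $(0,r]$ contains $v=\lfloor r/(2g)\rfloor$ stretches of length $g$ separated by gaps of length $g$. By (A.6), $\Pr\{E((0,r])\}\le\Pr\{E((0,g])\}^v+o(1)$, which gives the first claim.

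Removing $g$ time points from the end of an interval therefore changes the event with probability $o(1)$. Asymptotic independence follows from (A.6). Splitting into equal parts gives the power relation for rational $a$, and monotonicity extends it to all $a$. ∎

**Lemma A.2 (Sample averages).** *Condition 3.2 implies Condition 2.4. Let $f_n$ be real functions of a block with bounded $p$th moments, and let $c_n(a)$ be the covariance of their values on two blocks whose starting points are $\lfloor ar\rfloor$ apart. Then the law of $\sqrt k(\mathbb P_n-P_n)f_n$ merges with $\mathcal N(0,v_n)$, where*
$$
v_n=c_n(0)+2c_n(1)\ \text{ for disjoint blocks},\qquad v_n=2\int_0^2c_n(a)\,da\ \text{ for sliding blocks}.
$$

*Proof.* We have $k\alpha(r)^{1-2/p}\to0$. A proportion $O(1/k)$ of all pairs of blocks start less than $2r$ apart. Apply Cauchy–Schwarz to these pairs and (A.5) to the others. This proves Condition 2.4, and also $k\operatorname{var}(\mathbb P_nf_n)=v_n+o(1)$.

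Let $X_i$ be the centred average of $f_n$ over the blocks starting in $((i-1)r,ir]$. Up to $o(1)$ in $L^2$, the statistic is $k^{-1/2}\sum_{i<k}X_i$. Form groups of $l=\lceil\log k\rceil$ successive terms, omitting two terms between groups and the incomplete last group. By (A.5), the sum of the omitted terms has variance $o(k)$, and the covariances between groups add up to $o(k)$.

The groups depend on stretches at least $r$ apart. By (A.6), making them independent changes the characteristic function by $O(k\alpha(r))=o(1)$. The sum of the $p$th absolute moments of the normalized groups is $O(l^{p-1}k^{1-p/2})=o(1)$. Lyapunov's theorem thus applies along every subsequence on which $v_n$ converges. ∎

*Proof of Theorem 3.3.* Theorem 2.7 applies by Lemma A.2 and Condition 3.1. The bound (3.1) follows from (2.3), Lemma 2.2 and Lemma B.3 with $\kappa=0$.

The functions $\varphi_n$ have bounded moments of all orders by Lemma B.2. Apply Lemma A.2 to $f_n=u^T\varphi_n$ for a fixed vector $u$. It remains to identify $c_n(a)$.

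Let $0<a<1$, and let the tuples $s,s'$ depend on $n$. Consider the event that the transformed maxima are at most $y$ at $s$ in the first block, and at most $y'$ at $s'$ in the second. It is an intersection of events as in Lemma A.1 over three adjacent intervals, of relative lengths $a$, $1-a$ and $a$.

The hypothesis of that lemma follows from Condition 3.1, since a max-stable distribution function is at least the product of its margins. The probability of the event is therefore
$$
P(Y_s\le y)^a\,P(Y_s\le y,Y_{s'}\le y')^{1-a}\,P(Y_{s'}\le y')^a+o(1).
$$
The main term is the distribution function of $(Y_{1,s}^{(a)},Y_{2,s'}^{(a)})$. For $a\ge1$, the lemma gives asymptotic independence. The case $a=0$ is Condition 3.1 itself.

Along subsequences, the actual and the approximating laws thus have the same weak limit. By Lemma B.2, the covariance between the terms of $\varphi_n$ indexed by $s$ and $s'$ differs by $o(1)$ under the two laws. The tuples were arbitrary, so this is uniform in $(s,s')$. Summing against $w_n(s)w_n(s')$ and using dominated convergence in $a$ gives $v_n=u^T\Sigma(\varphi_n)u+o(1)$. Conclude by (2.4) and the Cramér–Wold device. ∎

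### A.3. Proofs for Section 4

*Proof of Theorem 4.2.* Choose $\eta\in(0,1)$ and $\delta$ with $\kappa(1+\eta)<\delta<1/2$. With probability tending to one, all $Y_{n,i}$ lie in
$$
\mathcal Y_n=[-\log(2\log n),\ (1+\eta)\log k]^d .
$$
For the lower bound, take a union over at most $n$ blocks. For the upper bound, at most $k+1$ blocks cover the sample.

Let $H(y)=B(y)^c\exp(\kappa\max_jy_j^+)$, where $B$ now involves all $d$ coordinates and $c$ is sufficiently large. Then $k^{-\delta}H\to0$ uniformly on $\mathcal Y_n$, and $P_nH^p$ is bounded. By truncation and Conditions 2.4 and 3.1, $\mathbb P_nf\to Pf$ in probability for every continuous function $f$ of one tuple with $|f|\le CH^2$.

*Derivatives.* Dropping the index $j$, the variable $T$ in (4.1) solves $\mu+\sigma Q_\gamma(T)=Q_{\gamma_0}(y)+e^{\gamma_0y}z$. It equals $y$ at $(z,\vartheta)=(0,\vartheta_0)$. Its derivatives in $z,\gamma,\mu,\sigma$ are
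$$
\frac{e^{\gamma_0y-\gamma T}}{\sigma},\qquad-e^{-\gamma T}\partial_\gamma Q_\gamma(T),\qquad-\frac{e^{-\gamma T}}{\sigma},\qquad-\frac{e^{-\gamma T}Q_\gamma(T)}{\sigma}. \tag{A.7}
$$
Let $y\in\mathcal Y_n$, $|z|\le k^{-1/2}H(y)$ and $|\vartheta-\vartheta_0|\le k^{-\delta}$. As long as $|T-y|\le1$, the first expression in (A.7) and its partial derivatives in $(T,\gamma,\sigma)$ are bounded by powers of $B(y)$. For the other three, the same holds with an additional factor $e^{\kappa y^+}$.

Integrating along the segment from $(0,\vartheta_0)$ to $(z,\vartheta)$ shows that $T$ exists and that $T-y=o(1)$ uniformly. Since $\ell_s$ is tame, a derivative of $m$ of order $a\in\{1,2,3\}$ in $\vartheta$ and of order at most two in $z$ is bounded by $H^a$.

*Information.* Fix $s$, and let $f_\vartheta(y)$ be the density of its GEV model, written in the coordinates $x_j=Q_{\gamma_{0j}}(y_j)$. Let $\chi$ be smooth with compact support. For $\vartheta$ near $\vartheta_0$,
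$$
\int\chi(T_s)f_\vartheta(y)\,dy=\int\chi(t)\,p_{s,\theta}(t)\,dt .
$$
Differentiate once and twice at $\vartheta_0$, and let $\chi$ increase to one with bounded derivatives. All integrands are dominated by a multiple of $H^2p_{s,\theta_0}$. We obtain $P\dot m_{0,s}=0$ and $-P\ddot m(\cdot,0;\vartheta_0)=J$.

If instead $\chi(t)$ tends to $\psi(t_j)$, with $\psi$ smooth and compactly supported, Lemma 2.2 gives
$$
P\{\psi(Y(j))\dot m_{0,s}\}=-P\{\psi'(Y(j))\dot T_j\}.
$$
Suppose that $v^TJv=0$. Then $G'\,v^T\dot T_j$ is constant for every $j$, and it vanishes because it is integrable. The last three functions in (A.7) are linearly independent, so the marginal components of $v$ are zero. Condition 2.3 then gives $v=0$.

*Expansion.* The average log-likelihood is $\mathbb P_nm(Y,\varepsilon_n(Y);\vartheta)$. Uniformly on the ball, its Hessian differs from $\mathbb P_n\ddot m(\cdot,0;\vartheta_0)$ by
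$$
O(k^{-\delta}\mathbb P_nH^3)=o(1)\,\mathbb P_nH^2=o_p(1).
$$
So the Hessian converges uniformly to $-J$. The gradient at $\vartheta_0$, multiplied by $\sqrt k$, is
$$
\sqrt k\,\mathbb P_n\dot m_0+\sum_j\mathbb P_n\{\sqrt k\,\varepsilon_{n,j}\,\partial_{z_j}\dot m(\cdot,0;\vartheta_0)\}+O(k^{-1/2}\mathbb P_nH^3).
$$
The last term is $o_p(1)$.

Restricted to the range defining $\mathcal Y_n$, the function $\sqrt k\varepsilon_{n,j}$ converges to $\beta_j$ in $L^2(G)$ by dominated convergence. Approximating $\beta_j$ in $L^2(G)$ by bounded continuous functions and using Cauchy–Schwarz, we find that the middle term converges to $\beta-\beta_0$.

The first term converges weakly to $\mathcal N(\beta_0,\Sigma(\dot m_0))$. This follows from Lemma A.2 and the joint limits in the proof of Theorem 3.3, since each $\dot m_{0,s}$ is continuous and has bounded $p$th moments.

The gradient is thus $O_p(k^{-1/2})=o_p(k^{-\delta})$. Strict concavity gives an interior maximizer, and Taylor's formula gives its limit law. ∎

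*Proof of Theorem 4.3.* Proposition 2.5 and Lemmas A.2 and B.2 are unaffected by an additional argument with finitely many values. In the proofs of the information identities, integrals over $y$ acquire a sum over $\pi$. Condition 2.3 persists, because adding $\Pi$ cannot decrease Kullback–Leibler divergence. It therefore suffices to show that $(Y_{n,1},\Pi_{n,1})$ and $(Y_{n,2},\Pi_{n,2})$ converge jointly to independent copies of $(Y,\Pi)$.

Apply $G^{-1}\circ F_{r,j}$ to the observations at site $j$. Clip every sub-block to length $\lfloor r/h\rfloor-g$, and let $Z_1,\dots,Z_{2h}$ be the vectors of maxima of the clipped sub-blocks. By Lemma A.1, the probability that a removed observation exceeds a fixed level is $O(hg/r)=o(1)$. With probability tending to one, clipping thus changes neither the block maxima nor the partitions.

By (A.6), $\Pr(Z_1\le y)^h\to e^{-V(y)}$, that is, $h\Pr(Z_1\not\le y)\to V(y)$. Hence $h\Pr(Z_1\in\cdot)$ converges vaguely to the exponent measure on $[-\infty,\infty]^d\setminus\{-\boldsymbol\infty\}$.

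Apply (A.6) again, now to Laplace functionals. It follows that $\sum_{l\le h}\delta_{Z_l}$ and $\sum_{l>h}\delta_{Z_l}$ converge to independent Poisson processes with the exponent measure as intensity. In the limit, each componentwise maximum is almost surely finite and attained by a single point. The map from a point measure to its maximum and partition is continuous at such configurations, which completes the proof. ∎

### A.4. Proof of Proposition 5.1

In the logistic model,
$$
W_\tau=\prod_{l=1}^{|\tau|-1}(l/\theta-1)\ \Big(\sum_je^{-y_j/\theta}\Big)^{\theta-|\tau|}\prod_{j\in\tau}e^{-y_j/\theta},
$$
whose logarithm is tame.

The Brown–Resnick exponent measure has density $\lambda(y)=e^{-y_1}\phi_R\{(y_j-y_1+\Gamma_{1j}/2)_{j\ge2}\}$, where $\phi_R$ is the $\mathcal N(0,R)$ density (Engelke et al., 2015). Thus $W_\tau(y)=\int\lambda(y-v)\,dv$, where $v_j=0$ for $j\in\tau$ and the other coordinates range over $[0,\infty)$. The logarithm of the integrand is quadratic in $(y,v)$. As $\tau$ is nonempty,
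$$
-C(B^2+|v|^2)\le\log\lambda(y-v)\le CB^2-c|v|^2 .
$$
Lemma B.1 applies with $\zeta(v)=|v|$.

In the extremal-$t$ model (Opitz, 2013), put $x_j=e^{y_j/\nu}$. Then $V(y)$ is the integral of $c(\nu)|R|^{-1/2}(z^TR^{-1}z)^{-(\nu+q)/2}$ over $\{z\in\mathbb R^q:z\not\le x\}$, where $c(\nu)$ is smooth and positive. Substituting $z_j=x_jv_j$ gives
$$
W_\tau=c(\nu)|R|^{-1/2}\nu^{-|\tau|}\prod_{j=1}^qx_j\int(z^TR^{-1}z)^{-(\nu+q)/2}\,dv,
$$
where $v_j=1$ for $j\in\tau$ and the other coordinates range over $(-\infty,1]$.

Every derivative of the quadratic form in $(\theta,y)$ is at most a power of $B$ times the form itself. The form lies between $e^{-CB}|v|^2$ and $e^{CB}|v|^2$. Moreover, $|v|\ge1$ and the integral has dimension less than $q$. Lemma B.1 applies with $\zeta(v)=\log|v|$. ∎

## Appendix B: Auxiliary results

**Lemma B.1 (Integrals).** *Let $W(\theta,y)=\int\lambda(\theta,y,v)\,dv$, with $\lambda>0$ smooth in $(\theta,y)$, and let $\zeta\ge0$. Suppose that every $(\theta,y)$-derivative of $\log\lambda$ is bounded by a power of $B(y)+\zeta(v)$, and that, for some $c,\varepsilon>0$,*
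$$
W\ge\exp(-B^c),\qquad\int\sup_{\theta,\,|y'-y|\le1}\lambda(\theta,y',v)\,e^{\varepsilon\zeta(v)}dv\le\exp\{B(y)^c\},
$$
*all uniformly in $s$. Then $\log W$ is tame.*

*Proof.* The assumptions allow differentiation under the integral sign. Under the probability density $\lambda/W$, Markov's inequality gives $\Pr(\varepsilon\zeta>2B^c+x)\le e^{-x}$. So each moment of $\zeta$ is bounded by a power of $B$. For any derivative $\partial$, the ratio $\partial W/W$ is the mean of $\partial\lambda/\lambda$ under this density, and is therefore bounded by a power of $B$. The derivatives of $\log W$ are polynomials in these ratios. ∎

**Lemma B.2 (Compactness).** *For $1\le a<\infty$, let $\|\cdot\|_{a,*}$ be the supremum of the $L^a$ norms over all laws with margins $G$. Let $f_n$ be members of a tame family, with $\theta$ fixed in each, and let $Q_n$ be laws with margins $G$. Then $\|f_n^{Q_n}\|_{a,*}$ is bounded.*

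*Every subsequence has a further subsequence along which $Q_n\to Q$ weakly and $f_n\to f$ locally uniformly, together with first derivatives. Along it, $\|f_n-f\|_{a,*}\to0$ and $\|f_n^{Q_n}-f^Q\|_{a,*}\to0$, and $f^Q$ is continuous.*

*Proof.* The subsequence exists by tightness and the Arzelà–Ascoli theorem. The claim on $f_n-f$ follows from the envelope $B^c$.

With $v=G(y_j)$ and $u=G(z_j)$, the absolute value of the fraction in (2.2) is at most
$$
\frac{\mathbf 1(u\ge v)}{u}+\frac{\mathbf 1(u<v)}{1-u}.
$$
By Hölder's inequality, the $j$th correction term is therefore at most $C_\eta\{v(1-v)\}^{-\eta}$ for every $\eta>0$.

For fixed $v$, the fraction is bounded and $Q$-almost everywhere continuous. So the correction terms converge pointwise, and their limit is continuous by dominated convergence. Each depends on a single coordinate, whose law is always $G$. Dominated convergence thus gives convergence in $\|\cdot\|_{a,*}$. ∎

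**Lemma B.3 (Bias).** *Let $Q$ and $Q'$ have margins $G$ and distribution functions within $\Delta\le1/e$ of each other. Let $f$ be smooth, with $|\partial_\tau f|\le B^ce^{\kappa B}$ for all $\tau\subset\{1,\dots,q\}$, where $0\le\kappa<1$. Then*
$$
|Qf-Q'f|\le C\Delta^{1-\kappa}\log^{c+q}(1/\Delta).
$$

*Proof.* The fundamental theorem of calculus, applied in each coordinate, gives
$$
f(Y)=f(0)+\sum_{\tau\ne\emptyset}\int_{\mathbb R^\tau}\partial_\tau f(y_\tau,0)\prod_{j\in\tau}\{\mathbf 1(y_j\ge0)-\mathbf 1(Y_j\le y_j)\}\,dy_\tau .
$$
The expectations of the product under $Q$ and $Q'$ differ by at most $2^q\Delta$. Under either law, its $j$th factor is nonzero with probability at most $e^{1-b(y_j)}$. The difference is therefore at most $C\min(\Delta,e^{-B})$. Since $\{B\le x\}$ has volume at most $(2x)^q$, integration gives the result. ∎
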